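# Two-Party Function Computation Over a Linear Array

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies Tiwari's linear array problem. Two parties at the ends of a path of $k$ links compute a function deterministically, and the total communication is compared with $k$ times the two-party complexity. The smallest possible ratio was known to lie between $0.275$ and $3/4$. We show that, for long paths, it is exactly $1/2$ in two settings: when the number of rounds is small compared with the two-party complexity, and, with no restriction on rounds, in the limit of a large communication alphabet.

For a fixed alphabet and unrestricted rounds, in particular for bits, we do not determine the ratio. There we improve both known bounds, to $1/3$ and $1/2$.

## I. Introduction

Consider processors $P_0,P_1,\ldots,P_k$ placed on a line, where link $s$ joins $P_{s-1}$ to $P_s$. Processor $P_0$ holds $x$, processor $P_k$ holds $y$, and the others hold nothing. Both ends must learn $f(x,y)$. Let $D_k(f)$ be the least worst-case number of symbols, summed over all links, with which this can be done deterministically. Let $D(f)=D_1(f)$ be the two-party complexity [1], [2].

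Relaying a two-party protocol gives $D_k(f)\le kD(f)$. We ask how much can be saved when the intermediate processors compute instead of relaying. Each link separates $x$ from $y$, so it carries at least $D(f)$ symbols on some input. The difficulty is that this input may change from one link to the next.

We first give two lower bounds on $D_k(f)$, each obtained by turning a protocol for the line into a two-party protocol. Second, we construct Boolean functions with $D_k(f)\le(\lceil k/2\rceil+o(1))D(f)$. The main result, Theorem 4, combines these bounds. They meet when rounds are few and when the alphabet is large, and for long lines they are within a factor $3/2$ of each other in all cases.

### Related Works

**Worst-case cost.** Tiwari [3] proved that $D_k(f)\ge k(D(f)-O(1))$ for almost all functions and conjectured the same for every function. Kushilevitz, Linial, and Ostrovsky [4] refuted the conjecture with functions for which $D_k(f)$ is essentially at most $\frac34kD(f)$. Dietzfelbinger [5] showed that $D_k(f)\ge\gamma kD(f)$ for an absolute constant $\gamma$, which is $0.146$ in the report version of his paper and $0.275$ in the conference version. These results concern bits, and we know of no later improvement on either side.

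**Average cost.** Under a fixed input distribution, the expected costs of the links simply add up. Chattopadhyay, Radhakrishnan, and Rudra [6] use this to obtain randomized lower bounds for general networks. The argument does not apply to $D(f)$, which need not be witnessed by any distribution.

**Techniques.** As in [5], our lower bounds simulate the line by two parties and rest on counting the transcripts of its links. The coding tools are the Kraft inequality and Shannon codes for a mixture of weights [7]. Our construction iterates an idea of [4], where a middle processor hears from both ends and then decides which end to consult. Its analysis uses the extraction property of random matrices [8] and an adversary in the style of the simulation theorems of Raz and McKenzie [9] and of Göös, Pitassi, and Watson [10].

Section II introduces notions related to protocol trees, and Section III defines the model. The results are stated in Section IV and proved in Section V. Lemmas and claims are proved in the Appendix.

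## II. Preliminaries: protocol trees, frontiers, and weights

Symbols belong to $\Sigma=\{0,\ldots,q-1\}$, where $q\ge2$, and $\log$ denotes the logarithm to base $q$. The function $f$ is defined on a finite set $\mathcal X\times\mathcal Y$.

A two-party protocol for $f$ is a finite rooted tree in which every node has at most $q$ children. Each internal node belongs to Alice or to Bob, and its owner chooses a child as a function of $x$ or of $y$, respectively. An input thus determines a path $\pi(x,y)$, which must end at a leaf labeled $f(x,y)$. The least depth of such a tree is $D(f)$.

Throughout, $A\subseteq\mathcal X$ and $B\subseteq\mathcal Y$ are nonempty. Let $c(A,B)$ be the last node common to all paths $\pi(x,y)$ with $(x,y)\in A\times B$. On $A\times B$, we say that the tree *waits for Alice*, *waits for Bob*, or is *finished*, according as $c(A,B)$ is an Alice node, a Bob node, or a leaf. In the last case $f$ is constant on $A\times B$.

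**Definition 1 (Frontier and Weight).** The frontier $v(x,B)$ is the node $c(\{x\},B)$. Writing $\|v\|$ for the number of Alice nodes strictly above $v$, the weight of $A$ given $B$ is
$$w(A,B)=\sum_{v\in\{v(x,B)\,:\,x\in A\}}q^{-\|v\|}.$$
Bob's frontier $u(y,A)=c(A,\{y\})$ and Bob's weight are defined symmetrically.

To find $v(x,B)$, start at the root, follow $x$ at Alice nodes, and pass a Bob node only if all $y\in B$ choose the same child. The walk stops at a Bob node or at a leaf.

If $c(A,B)$ is an Alice node, two elements of $A$ separate there. Otherwise $v(x,B)=c(A,B)$ for all $x\in A$. Hence
$$\text{the tree waits for Alice on }A\times B\iff v(\cdot,B)\text{ is not constant on }A.\tag{1}$$

**Example 1.** Let $q=2$. Alice sends $x_1$, Bob sends a bit $y$, and Alice sends $x_2$ if $y=1$. Let $A=\{00,01,10\}$. For $B=\{0,1\}$ the frontier depends only on $x_1$, and $w(A,B)=1$. For $B=\{1\}$ it depends on both bits, and $w(A,B)=3/4$.

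**Lemma 1.** *If $A'\subseteq A$ and $B'\subseteq B$, then $w(A',B')\le w(A,B)\le1$. If $(x,y)\in A\times B$ and $\pi(x,y)$ contains $\ell$ Alice nodes, then $w(A,B)\ge q^{-\ell}$.*

Table I lists the main notation, including that of the next section.

| Notation | Meaning |
|---|---|
| $\ell_s^{\rightarrow}$, $\ell_s^{\leftarrow}$ | Numbers of symbols crossing link $s$ rightward and leftward |
| $\ell_s$ | $\ell_s^{\rightarrow}+\ell_s^{\leftarrow}$ |
| $r_s$ | Number of runs on link $s$ |
| $\pi_s(x,y)$ | Path in the tree of link $s$ |
| $c_s(A,B)$ | Last common node in that tree |
| $v_s(x,B)$, $u_s(y,A)$ | Alice's and Bob's frontiers in that tree |
| $w_s(A,B)$ | Alice's weight in that tree |

*Table I: Notation.*

## III. Problem formulation

**Definition 2 (Line Protocol).** The *record* of a processor is the sequence of its past transfers, with their links, directions, and symbols. As a function of its record and of its input, if it has one, each processor chooses its next action: send a specified symbol on a specified incident link, receive on a specified incident link, or halt. A transfer may take place when the two ends of a link have chosen matching actions. The protocol computes $f$ if, on every input, all processors halt after finitely many transfers and both $P_0$ and $P_k$ output $f(x,y)$.

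Two transfers that are possible at the same time involve disjoint pairs of processors, so they commute. The final records are therefore independent of the order of transfers, and the records in any partial execution are prefixes of the final ones. As in the two-party model, no information is conveyed by timing.

The *transcript* of a link is the sequence of symbols that cross it, together with their directions. A *run* is a maximal stretch of consecutive symbols with the same direction. The *cost* of a protocol is the maximum of $\sum_s\ell_s$ over all inputs, and its number of *rounds* is the maximum of $r_s$ over all inputs and links. The least cost of a protocol for $f$ is $D_k(f)$. Both $D_k$ and $D$ are measured in symbols of $\Sigma$.

**Definition 3 (Linear Array Constant).** Let
$$\rho_q(k)=\lim_{d\to\infty}\ \inf_{f:\,D(f)\ge d}\frac{D_k(f)}{D(f)},\qquad \gamma_q=\liminf_{k\to\infty}\frac{\rho_q(k)}{k}.$$

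The case $q=2$ counts bits, while large $q$ corresponds to counting packets of a fixed large size. Tiwari's conjecture would have given $\gamma_2=1$, and [4], [5] give $0.275\le\gamma_2\le3/4$.

Our lower bounds use the model only through the following lemma.

**Lemma 2.** *In a line protocol for $f$, the transcripts of each link form a two-party protocol for $f$, in which Alice sends the rightward symbols. Moreover, for $s\le s'$,*
$$v_s(x,B)=v_s(x',B)\ \Longrightarrow\ v_{s'}(x,B)=v_{s'}(x',B),$$
$$u_{s'}(y,A)=u_{s'}(y',A)\ \Longrightarrow\ u_s(y,A)=u_s(y',A).$$

In particular, by (1), if a link waits for Alice then so do all links to its left. If a link waits for Bob, then so do all links to its right.

## IV. Results

The first bound charges each party to the cheapest link on its own side of the line. Rounding losses are charged to the cheapest link in between. All three links may depend on the input.

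**Theorem 1 (Lower Bound, Any Alphabet).** *Fix a line protocol for $f$ and links $a\le b$. There is a two-party protocol for $f$ whose length on every input is at most*
$$\min_{s\le a}\ell_s^{\rightarrow}+\min_{s\ge b}\ell_s^{\leftarrow}+\min_{a\le s\le b}r_s+2\log k+1.\tag{2}$$
*Consequently,*
$$D_k(f)\ge\lfloor k/3\rfloor\,\bigl(D(f)-2\log k-1\bigr),\tag{3}$$
*and every line protocol for $f$ with $r$ rounds has cost at least*
$$\lceil k/2\rceil\,\bigl(D(f)-r-2\log k-1\bigr).\tag{4}$$

In (3), the middle third of the line pays only for rounding. Over a large alphabet this expense can be avoided. Alice fills each symbol with information about links closer to her, and a symbol that is wasted for some link is charged to a leftward symbol on that link.

**Theorem 2 (Lower Bound, Large Alphabet).** *Let $M$ be a positive integer with $2M<q-1$, and let $\kappa=1/\log\frac{q-1}{2M}$.*

*a. If $M=\lceil k/2\rceil$, then*
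$$D(f)\le\frac{2\kappa}{k}D_k(f)+2\kappa\log k+2.$$

*b. If $2\le M\le k/2$, then*
$$D(f)\le\frac{\kappa}{(M-1)\lfloor k/(2M)\rfloor}D_k(f)+2\kappa\log k+2.$$

We turn to the construction. Let $\mathcal Z=\Sigma^n$. The inputs $x,y\in\mathcal Z^T$ consist of $T$ blocks each, and $x^i$ denotes the first $i$ blocks of $x$. Let $g$ assign a bit to every pair of prefixes $(x^i,y^j)$ with $1\le i,j\le T$. The function $f_g$ is defined by a walk.

- *Step 1:* Start at $(i,j)=(1,1)$.
- *Step 2:* Move to $(i+1,j)$ if $g(x^i,y^j)=0$, and to $(i,j+1)$ otherwise.
- *Step 3:* Repeat Step 2 until $T$ moves have been made, so that $i+j=T+2$. The value $f_g(x,y)$ is the last bit of $g$ that was read.

A processor in the middle of the line can follow this walk by fetching $T+1$ blocks, each of which travels only half of the line. For a random $g$, two parties cannot determine a move until one of them has almost disclosed its current block. An adversary then steers the walk past that block and keeps the other block hidden. Every move therefore costs nearly a full block.

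**Theorem 3 (Upper Bound).** *Fix $q\ge2$ and $T\ge2$. For all large $n$ there is a $g$ such that*
$$D(f_g)\ge Tn-O(\log n),$$
*where the implied constant depends only on $q$ and $T$. For every $k\ge2$, the function $f_g$ has a line protocol with at most $2T+1$ rounds and cost at most*
$$\lceil k/2\rceil(T+1)(n+1)+2k.$$

The case $T=2$ gives the ratio $3/4$ of [4]. Letting $T$ grow yields the main result.

**Theorem 4.** *Let $k\ge2$.*

*a. (Few rounds.) Fix $q\ge2$. Suppose that $D(f_i)\to\infty$ and that $f_i$ has a line protocol of cost $C_i$ with $o(D(f_i))$ rounds. Then*
$$\liminf_{i\to\infty}\frac{C_i}{D(f_i)}\ge\lceil k/2\rceil,$$
*and equality holds for some sequence of Boolean functions and protocols.*

*b. (Large alphabet.) As $q\to\infty$,*
$$\frac12-O\!\left(\frac{\ln\ln q}{\ln q}\right)\le\gamma_q\le\frac12 ,$$
*and $\rho_q(k)\to k/2$ for every even $k$.*

*c. (Any alphabet.) For every $q\ge2$ we have $\lfloor k/3\rfloor\le\rho_q(k)\le\lceil k/2\rceil$. In particular,*
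$$\frac13\le\gamma_2\le\frac12 .$$

**Remark 1.** Part c does not determine $\gamma_2$, and whether $\gamma_2=1/2$ remains open. By part a, a protocol that beats the ratio $\lceil k/2\rceil$ by a fixed amount must use $\Omega(D(f))$ rounds. The bound (3) improves on [5] when $k\ge12$ and $D(f)$ is large compared with $\log k$.

Since $D(f)\le D_2(f)$ by Lemma 2, the case of a single intermediate processor is settled for every alphabet.

**Corollary 1.** *For every $q\ge2$ we have $\rho_q(2)=1$. Thus, for some Boolean functions, forcing two parties to communicate through a third costs only a factor $1+o(1)$.*

## V. Proofs

In the first two proofs, Alice and Bob maintain the set $A\times B$ of inputs consistent with their conversation. This set only shrinks, so each node $c_s(A,B)$ only moves down the path $\pi_s(x,y)$ of the actual input.

For a link $a$ define
$$W_a(A,B)=\sum_{s\le a}w_s(A,B).$$
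By Lemma 1, $W_a$ never increases during the conversation, and
$$q^{-\ell_s^{\rightarrow}}\le W_a(A,B)\le k\qquad\text{for all }s\le a.\tag{5}$$

An *$a$-cell* is a maximal subset of $A$ on which $v_a(\cdot,B)$ is constant. By Lemma 2, every $s$-cell with $s\le a$ lies within one $a$-cell. Hence $W_a(\cdot,B)$ is additive over $a$-cells.

### Proof of Theorem 1

*Protocol.* The parties send messages in turn, starting with Alice, and stop as soon as some link is finished. They then know $f(x,y)$.

Alice announces the $a$-cell $A'$ that contains $x$. She uses a prefix code with lengths
$$\left\lceil\log\frac{W_a(A,B)}{W_a(A',B)}\right\rceil .$$
Such a code exists by additivity and the Kraft inequality. If there is only one cell, her message is empty. Bob announces $u_b(y,A)$ in the same way, using the sum of his weights over the links $s\ge b$.

*Lengths of the messages.* Since $W_a$ does not increase when Bob speaks, the logarithms in Alice's message lengths sum to at most the logarithm of the ratio between the initial and final values of $W_a$. By (5), she sends at most $\min_{s\le a}\ell_s^{\rightarrow}+\log k$ symbols, plus one per message. Likewise, Bob sends at most $\min_{s\ge b}\ell_s^{\leftarrow}+\log k$ symbols, plus one per message.

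*Number of messages.* Fix $s$ with $a\le s\le b$. After a message of Alice, link $a$ does not wait for Alice, and hence neither does link $s$. After a message of Bob, link $s$ does not wait for Bob.

Consider the nodes $c_s(A,B)$ obtained after each message other than the last. They are internal nodes that belong alternately to Bob and to Alice, and they appear in order along $\pi_s(x,y)$. They therefore lie in distinct runs, so there are at most $r_s+1$ messages. This proves (2).

*Consequences.* For (3) we may assume $t=\lfloor k/3\rfloor\ge1$. Take $a=t$ and $b=k+1-t$. The ranges $s\le a$, $a<s<b$, and $s\ge b$ are disjoint, and each contains at least $t$ links. Since $r_s\le\ell_s$, the three minima in (2) sum to at most $\frac1t\sum_s\ell_s$.

For (4) take $a=\lceil k/2\rceil$ and $b=k+1-a$. Each of the first two minima ranges over $a$ links, and
$$\sum_{s\le a}\ell_s^{\rightarrow}+\sum_{s\ge b}\ell_s^{\leftarrow}\le\sum_s\ell_s .$$
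The third minimum is at most $r$. ∎

### Proof of Theorem 2

Let $m=\lceil k/2\rceil$ and $\theta=2M/(q-1)$, so that $\kappa=1/\log(1/\theta)\ge1$. Fix a nonempty set $S\subseteq\{1,\ldots,m\}$ of at most $M$ links. The next claim is proved in Appendix C.

**Claim 1.** The set $A$ can be partitioned into at most $q$ parts so that, for every part $A'$ and every $a\in S$, at least one of the following holds:

i. $W_a(A',B)\le\theta\,W_a(A,B)$;

ii. $v_a(\cdot,B)$ is constant on $A'$. □

*Protocol.* If link $m$ is finished, the parties stop. If it waits for Alice, then so do all links $s\le m$, and Alice sends one symbol naming the part that contains $x$. If it waits for Bob, then so do all links $s\ge k+1-m$, and Bob proceeds symmetrically with the mirror image of $S$.

*Number of symbols.* Fix $a\in S$ and links $s,s'$ with $s\le a\le s'\le m$. By (5), alternative i holds for at most $\kappa(\ell_s^{\rightarrow}+\log k)$ of Alice's symbols.

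Consider a symbol for which alternative ii holds. Link $s'$ waits for Alice before this symbol is sent. By Lemma 2 and (1), it no longer does so afterwards. Hence $c_{s'}(A,B)$ moves strictly down $\pi_{s'}(x,y)$ and arrives at a Bob node or at the leaf. This can happen at most $\ell_{s'}^{\leftarrow}+1$ times.

The number $C_A$ of Alice's symbols therefore satisfies
$$C_A\le\kappa\bigl(\ell_s^{\rightarrow}+\ell_{s'}^{\leftarrow}+\log k\bigr)+1.\tag{6}$$
The mirror inequality holds for Bob's number $C_B$. In particular, the protocol terminates.

*Part a.* Take $S=\{1,\ldots,m\}$ and $s=a=s'$ in (6). Then
$$C_A+C_B\le\kappa\Bigl(\min_{s\le m}\ell_s+\min_{s\ge k+1-m}\ell_s\Bigr)+2\kappa\log k+2 .$$
The two minima sum to at most $\frac2k\sum_s\ell_s$. For odd $k$, this follows by giving the middle link weight $1/2$ on each side.

*Part b.* Let $t=\lfloor k/(2M)\rfloor$ and $S=\{t,2t,\ldots,Mt\}$. For each $s\le(M-1)t$, some element of $S$ lies between $s$ and $s'=s+t\le m$. Averaging (6) over these values of $s$ gives
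$$C_A\le\frac{\kappa}{(M-1)t}\sum_{s\le Mt}\ell_s+\kappa\log k+1 .$$
Since $Mt\le k/2$, the mirror bound on $C_B$ involves a disjoint set of links. Adding the two bounds completes the proof. ∎

### Proof of Theorem 3

#### Protocol on the line

Processor $P_m$, with $m=\lceil k/2\rceil$, follows the walk. When it needs the next block of $x$ or of $y$, it sends the symbol $0$ towards the corresponding end. This symbol is relayed to that end, and the $n$ symbols of the block are relayed back.

The walk needs $T+1$ blocks: two for the first move and one for each later move. Each costs at most $m(n+1)$ symbols. Finally, $P_m$ sends the symbol $1$ and then the value of $f_g$ to both ends, and every processor halts after handling these two symbols. This costs $2k$ symbols.

At most $T$ blocks come from either end, so each link has at most $2T+1$ runs.

#### Choice of $g$

Set
$$N=q^n,\qquad H=n^2,\qquad K=n^4,\qquad Q=\max\{q,2^{T+2}\},$$
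$$\delta=\frac{QH}{K},\qquad\lambda=\frac{N}{2KQ}.$$
We take $n$ large enough that $N\ge K\ge2H$ and $\delta Tn\le1/2$. The next claim is proved in Appendix D.

**Claim 2.** For large $n$ there is a $g$ with the following properties for all $1\le i,j\le T$.

a. Take $H$ words of $\mathcal Z^T$ with distinct $i$-th blocks, and a prefix $p\in\mathcal Z^{j-1}$. Say that a word $x$ *accepts* a block $z$ if $g(x^l,(p,z))=0$ for all $i\le l\le T$. Then, with fewer than $H$ exceptions, every $z\in\mathcal Z$ is accepted by at least $2^{-T-1}H$ of these words. The same holds with the two arguments of $g$ exchanged and the value $0$ replaced by $1$.

b. Suppose that $i+j\le T+1$. Take $H$ words $x$ with distinct $i$-th blocks and $H$ words $y$ with distinct $j$-th blocks. Then the last bit read by the walk started at $(i,j)$ is not the same for all $H^2$ pairs. □

#### Configurations

A *configuration* is a tuple $(i,j,A,B)$ such that:

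- all words of $A$ share their first $i-1$ blocks;
- all words of $B$ share their first $j-1$ blocks;
- the walk visits $(i,j)$ on every input in $A\times B$.

Its *density* is
$$\Delta=\frac{|A|}{N^{T-i+1}}\cdot\frac{|B|}{N^{T-j+1}}\le1 .$$
The configuration is *terminal* if $i+j=T+2$.

In a nonterminal configuration, $A$ is *$L$-spread* if no value of the $i$-th block occurs in more than $|A|/L$ of its words. The same term applies to $B$ and the $j$-th block. A nonterminal configuration is *good* if both sets are $K$-spread. It is *nearly good* if one set is $K$-spread and the other is $(K/Q)$-spread.

The next claim, proved in Appendix E, says that spreadness can be restored at almost no loss, and that each move of the walk forced in doing so multiplies the density by at least $\lambda$.

**Claim 3.** Let $(i,j,A,B)$ be nearly good, with density $\Delta$. There is a good or terminal configuration $(i',j',A',B')$ with $A'\subseteq A$, $B'\subseteq B$, and density at least
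$$(1-\delta)\,\lambda^{(i'+j')-(i+j)}\,\Delta .\qquad\square$$

#### The adversary

Consider a two-party protocol for $f_g$ of depth $d$. We may assume $d\le Tn$. We descend its tree while maintaining a configuration all of whose inputs reach the current node. At the root we use $(1,1,\mathcal Z^T,\mathcal Z^T)$, which is good and has density $1$.

Suppose that the configuration is good. Each of its two sets then has at least $K\ge H$ distinct values of the current block. By Claim 2.b, $f_g$ is not constant on $A\times B$, so the current node is not a leaf.

The owner's choice of child splits the owner's set into at most $q$ parts. Keep a largest part and move to the corresponding child. The density drops by a factor of at most $q$, and the kept part is $(K/q)$-spread. The configuration is thus nearly good, and we apply Claim 3.

Since a leaf cannot be reached with a good configuration, a terminal one appears within $d$ steps. By then $i+j$ has increased by $T$, and therefore
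$$1\ge\left(\frac{1-\delta}{q}\right)^{d}\lambda^T\ge\frac12\,q^{-d}\lambda^T .$$
The second inequality uses $(1-\delta)^d\ge1-\delta Tn\ge1/2$. We conclude that
$$d\ge Tn-T\log(2Qn^4)-1 .\qquad∎$$

### Proof of Theorem 4

Apply Theorem 3 with $T\to\infty$, choosing $n$ sufficiently large for each $T$. This gives Boolean functions with $D(f)\to\infty$ and protocols of cost at most $(\lceil k/2\rceil+o(1))D(f)$ with $o(D(f))$ rounds. All the upper bounds follow.

The lower bounds in parts a and c follow from (4) and (3), respectively.

For part b, Theorem 2.b gives
$$\gamma_q\ge\frac12\Bigl(1-\frac1M\Bigr)\log\frac{q-1}{2M}$$
whenever $M\ge2$ and $2M<q-1$. The choice $M=\lceil\ln q\rceil$ yields the stated estimate. For even $k$, Theorem 2.a gives $\rho_q(k)\ge\frac k2\log\frac{q-1}{k}$ when $q>k+1$, and the right-hand side tends to $k/2$. ∎

## Appendix

### A. Proof of Lemma 1

Grow a subtree $R_B$ from the root as follows. At an Alice node, keep all children. At a Bob node, keep the child chosen by all $y\in B$ if there is one, and stop otherwise. Every frontier $v(x,B)$ is a leaf of $R_B$.

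Only Alice nodes branch in $R_B$, and they have at most $q$ children. By induction from the leaves, every node $v$ of $R_B$ satisfies
$$\sum_{v'}q^{-\|v'\|}\le q^{-\|v\|},\tag{7}$$
where the sum is over the leaves $v'$ of $R_B$ at or below $v$. At the root this gives $w(A,B)\le1$.

If $B'\subseteq B$, then $R_B\subseteq R_{B'}$, and $v(x,B')$ lies at or below $v(x,B)$. Applying (7) in $R_{B'}$ at each of the nodes $v(x,B)$, $x\in A$, gives $w(A,B')\le w(A,B)$. Shrinking $A$ only removes terms from the sum.

Finally, if $(x,y)\in A\times B$, then $v(x,B)$ lies on $\pi(x,y)$. It therefore contributes at least $q^{-\ell}$ to $w(A,B)$.

### B. Proof of Lemma 2

*Splicing.* Suppose that partial executions on $(x,y)$ and $(x',y')$ have the same transcript on link $s$. Then there is a partial execution on $(x,y')$ in which $P_0,\ldots,P_{s-1}$ have their records from the first execution and $P_s,\ldots,P_k$ have theirs from the second. To build it, between successive transfers on link $s$ perform the left-side transfers of the first execution and the right-side transfers of the second.

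*Each link is a two-party protocol.* Take as nodes the prefixes $h$ of the transcripts of link $s$. By splicing, the inputs whose transcript begins with $h$ form a product set $\mathcal X_h\times\mathcal Y_h$.

On such an input, consider the next action of $P_{s-1}$ on link $s$ after $h$. It is to send some symbol, to receive, or to halt without using the link again. This action does not depend on $y\in\mathcal Y_h$. Indeed, stop the execution on $(x,y)$ when the action has been chosen, and splice it with a partial execution on $(x,y')$ whose transcript is $h$. Likewise, the next action of $P_s$ on link $s$ does not depend on $x\in\mathcal X_h$.

Since all processors halt, these two actions match on every pair in $\mathcal X_h\times\mathcal Y_h$. Thus one of three cases holds throughout this set: the left side sends, the right side sends, or the transcript is complete. Accordingly, $h$ is an Alice node, a Bob node, or a leaf.

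At a leaf, splicing shows that the output of $P_0$ does not depend on $y$ and that the output of $P_k$ does not depend on $x$. Hence $f$ is constant there.

*Nesting.* By symmetry and induction, it suffices to prove the first implication for $s'=s+1$. Suppose that $v_s(x,B)=v_s(x',B)=v$, but $v_{s+1}(x,B)\ne v_{s+1}(x',B)$.

The walks that define the last two frontiers separate at an Alice node $h$ of link $s+1$. This node lies on $\pi_{s+1}(x,y)$ and on $\pi_{s+1}(x',y)$ for every $y\in B$. After $h$, processor $P_s$ sends a symbol $\sigma$ under $x$ and a different symbol $\sigma'$ under $x'$.

Fix $y\in B$. Let $\xi$ and $\xi'$ be the records of $P_s$ just before these transfers, on $(x,y)$ and $(x',y)$ respectively. Splicing at link $s+1$ shows that the part of $\xi$ on link $s$ is a prefix of the transcript of link $s$ on $(x,y'')$ for every $y''\in B$. It is therefore a prefix of $v$. The same holds for $\xi'$.

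In both records, then, the symbols received on link $s$ are read from $v$, and those received on link $s+1$ are read from $h$. Since $P_s$ is deterministic and has no input, induction on the length shows that one record is a prefix of the other, say $\xi$ of $\xi'$.

The action that follows $\xi$ is to send $\sigma$ on link $s+1$ after $h$. This transfer does not occur in $\xi'$, whose part on that link is exactly $h$. Hence $\xi=\xi'$, and so $\sigma=\sigma'$, a contradiction.

### C. Proof of Claim 1

Order the nodes of each tree arbitrarily, and sort $A$ lexicographically by
$$\bigl(v_m(x,B),v_{m-1}(x,B),\ldots,v_1(x,B)\bigr).$$
By Lemma 2, every $a$-cell with $a\le m$ is an interval in this order.

Fix $a\in S$ and write $W=W_a(A,B)$. Group the $a$-cells from left to right. A group starts with the first unused cell and takes in the following cells for as long as its total weight stays at most $\theta W$.

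Each group is a single cell or has weight at most $\theta W$. Any two consecutive groups together weigh more than $\theta W$. Summing over consecutive pairs counts each group at most twice, so there are fewer than $2/\theta$ boundaries between groups.

Now cut $A$ at the boundaries obtained from all $a\in S$. There are fewer than $2M/\theta=q-1$ cuts, and hence at most $q$ parts. For every $a\in S$, each part lies within one group, so it satisfies i or ii.

### D. Proof of Claim 2

Choose the values of $g$ independently and uniformly at random.

*Property a.* Fix $i$, $j$, the $H$ words, and $p$. A given word accepts a given block with probability at least $2^{-T}$. These events are independent over all pairs of a word and a block, because they involve disjoint sets of arguments of $g$.

By the Chernoff bound, a given block is accepted by fewer than $2^{-T-1}H$ words with probability at most $\exp(-2^{-T-3}H)$. A union bound over $i$, $j$, the words, $p$, and $H$ exceptional blocks bounds the probability of failure by
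$$T^2N^{TH+T+H}\exp\bigl(-2^{-T-3}H^2\bigr).$$
The same bound holds for the symmetric statement.

*Property b.* Fix $i$, $j$, and the two lists of words. The walks of different pairs read disjoint sets of arguments of $g$, and no walk reads an argument twice. The $H^2$ last bits are therefore independent and uniform. The probability of failure is at most
$$T^2N^{2TH}\,2^{1-H^2}.$$

Both bounds have the form $\exp(O(n^3)-\Omega(n^4))$, so a suitable $g$ exists for large $n$.

### E. Proof of Claim 3

We use induction on $T+2-i-j$. By symmetry, assume that $B$ is $K$-spread and $A$ is $(K/Q)$-spread. Let $A_z=\{x\in A:x_i=z\}$, and call $z$ *heavy* if $|A_z|\ge|A|/(2K)$.

*Case 1: the heavy values cover at most $\delta|A|$ words.* Delete these words. The remaining set $A'$ has size at least $(1-\delta)|A|\ge|A|/2$. Each value occurs in it fewer than $|A|/(2K)\le|A'|/K$ times. Hence $(i,j,A',B)$ is good and has density at least $(1-\delta)\Delta$.

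*Case 2: the heavy values cover more than $\delta|A|$ words.* Each value covers at most $Q|A|/K$ words, so there are more than $\delta K/Q=H$ heavy values. Select $H$ of them.

For each selected $z$, start with the set $A_z$ and the index $l=i+1$. As long as $l+j\le T+1$ and the set is not $K$-spread in block $l$, restrict it to a most frequent value of block $l$ and increase $l$ by one. Each such restriction keeps more than a fraction $1/K$ of the set.

The procedure ends with a set $A_z^*$ and an index $i_z>i$. The words of $A_z^*$ share their first $i_z-1$ blocks, and
$$|A_z^*|\ge(2K)^{-(i_z-i)}|A| .\tag{8}$$
Moreover, either $i_z+j=T+2$, or $A_z^*$ is $K$-spread in block $i_z$.

Choose one word from each $A_z^*$. These $H$ words have distinct $i$-th blocks, so Claim 2.a applies to them, with $p$ the common prefix of $B$ of length $j-1$. Since $B$ is $K$-spread, the exceptional blocks account for at most a fraction $H/K\le1/2$ of $B$. By averaging, for some selected $z$ the chosen word accepts $y_j$ for at least a fraction $2^{-T-2}\ge1/Q$ of the words $y\in B$. Let $B^*$ be the set of these words. It is $(K/Q)$-spread.

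Every $x\in A_z^*$ agrees with the chosen word on its first $i_z-1$ blocks. Hence, on every input in $A_z^*\times B^*$, the walk proceeds from $(i,j)$ straight to $(i_z,j)$. Thus $(i_z,j,A_z^*,B^*)$ is a configuration, and it is terminal or nearly good. By (8), its density is at least
$$\frac1Q\left(\frac{N}{2K}\right)^{i_z-i}\Delta\ \ge\ \lambda^{i_z-i}\Delta .$$
If this configuration is terminal, the claim is proved. Otherwise the induction hypothesis applies to it, since $i_z>i$, and gives the required configuration.
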